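\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\nt}[1]{\mathsf{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\HOG}{\mathsf{HOG}}
\newcommand{\claim}{\mathit{claim}}
\newcommand{\addr}{\mathit{addr}}
\newcommand{\rhs}{\mathit{rhs}}
\newcommand{\sub}{\{\vec u/\vec x\}}

\title{Higher-Order Inclusion Games from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit games in which two players derive a word from a higher-order
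recursion scheme and a non-deterministic finite automaton decides who has won.
Hague, Meyer, and Muskalla showed that solving them is $(k+1)\EXP$-complete for
schemes of order $k\geq 1$. We give a short, self-contained proof. For the upper
bound, one logical relation shows that a finite domain of Boolean formulas
yields the winning region and a winning strategy. No infinite domain or transfer
of fixed points is needed. For the lower bound, we simulate a deterministic
Turing machine directly, without pushdown automata. An automaton that counts
modulo small numbers turns ground terms into vectors of exponential length, and
the same four rules then implement counters at every order.
\end{abstract}

\section{Introduction}

Safety verification can be phrased as an inclusion: every word that a program
generates should lie in a regular language. In synthesis, some of the program's
choices belong to a controller and the others to its environment, and the
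inclusion becomes a game. Hague, Meyer, and Muskalla~\cite{HMM17} studied this
game for functional programs, modeled as higher-order recursion schemes, and for
specifications given by non-deterministic automata. They proved that it can be
solved by Kleene iteration over a finite domain, and that the problem is
$(k+1)\EXP$-complete at each order $k\geq1$.

Both halves of their proof pass through intermediate formalisms. The upper bound
starts from a model built on infinite sets of formulas. It develops a theory of
exact fixed-point transfer at higher kinds and applies it twice to reach the
domain used by the algorithm. The lower bound starts from Engelfriet's
characterization of $(k+1)\EXP$ by alternating iterated pushdown automata with a
work tape~\cite{E91}. It removes the tape and then adapts a translation from
such automata to schemes~\cite{KNU02,HMOS08}.

We prove the same theorem without these steps. For the upper bound, we compare
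the game with the finite domain directly. The comparison uses just three
properties of the domain, each immediate from its definition.

Our main contribution is the lower bound. We regard the word generated so far as
the content of two registers, a \emph{claim} and an \emph{address}. The claim
lets a ground term return a value: the existential player wins exactly when the
right value is claimed. This gives a case distinction, and with it all finite
functions, including negation. The address has exponential range, but a small
non-deterministic automaton can test it one modulus at a time. A ground term is
therefore a vector of exponentially many bits, and each further order adds an
exponential. What remains is a short functional program that evaluates the
computation table of a Turing machine. The only outside facts we use are the
textbook normal forms for deterministic machines.

\paragraph{Related Work.}
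The problem, the theorem, and the domain of formulas over states are
from~\cite{HMM17}, which builds on the context-free case~\cite{HMM16}. Finite
semantics for safety properties of schemes go back to Aehlig~\cite{A07} and to
Salvati and Walukiewicz~\cite{SW15}, and in the form of types to
Kobayashi~\cite{K09}. Our correctness argument is an adequacy proof in the style
of Plotkin~\cite{P77}. Its invariant and, in contrapositive form, its logical
relation are those that~\cite{HMM17} uses for the infinite model. What we add is
the observation that they apply to the finite model itself.

One can also obtain the upper bound by determinizing the automaton and invoking
higher-order model checking~\cite{O06}, for which Parys has given a simple
algorithm~\cite{P21}. This moves the work into the model-checking theorem. The
lower bound of Kobayashi and Ong for safety properties~\cite{KO11} again rests
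on~\cite{E91,KNU02}.

Representing a number by the function from bit positions to bits, and using such
numbers to index a computation, is the technique of Jones~\cite{J01}. It has
been applied to higher-order fixpoint logic~\cite{ALS07,KLB17} and to
higher-order Datalog~\cite{CNR19}. In~\cite{ALS07}, ground values already serve
as numbers, with bits indexed by polynomially many states. Closest to our
simulation is that of Jin and Mathur~\cite{JM26}, for schemes that generate
first-order theories. They evaluate a computation table with complemented
counters, and gain an extra exponential by introducing and then eliminating
relation quantifiers. Here the claim makes complements unnecessary and the
address supplies the extra exponential. Both devices have classical ancestors.
Announcing and challenging a value is a standard use of
alternation~\cite{CKS81}, and automata that guess a small modulus are due to
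Stockmeyer and Meyer~\cite{SM73}.

\section{Preliminaries}

\paragraph{Finite Automata.}
An \emph{NFA} $A$ over an alphabet $T$ has a finite state set $Q$, transitions
$q\xrightarrow{a}q'$, an initial state $q_0$, and final states $Q_f$. We write
$L(A)$ for its language.

\paragraph{Complexity Classes.}
Put $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j\EXP$ consists
of the problems decidable in deterministic time $\exp_j(p(n))$ for some
polynomial $p$. Hardness refers to polynomial-time many-one reductions.

\paragraph{Kinds and Terms.}
\emph{Kinds} are built from the ground kind $o$ by the arrow $\to$. The
\emph{order} of $\kappa_1\to\dots\to\kappa_m\to o$ is $0$ if $m=0$, and
otherwise one more than the largest order of a $\kappa_i$. \emph{Terms} are
built from kinded symbols by application: if $t:\kappa\to\kappa'$ and
$u:\kappa$, then $t\ u:\kappa'$. A term without variables is \emph{closed}. We
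write $e\sub$ for the result of substituting the terms $\vec u$ for the
variables $\vec x$ in $e$.

\section{Higher-Order Inclusion Games}

A \emph{word-generating scheme} has a finite set $T$ of terminals of kind
$o\to o$, an end marker $\$:o$, finitely many kinded non-terminals including an
initial symbol $S:o$, and finitely many rules $F\ \vec x\to e$. In a rule, $F$
is a non-terminal, $\vec x$ is a list of distinct variables, both sides have
kind $o$, and all variables of $e$ are among $\vec x$. (In~\cite{HMM17}, the
rule is written $F=\lambda\vec x.e$.) Each non-terminal has at least one rule.
The \emph{order} of the scheme is the largest order of a non-terminal. For
$w=a_1\cdots a_m\in T^*$, we abbreviate $a_1\,(\cdots(a_m\ t))$ to $w(t)$.

\begin{definition}
A \emph{higher-order game} consists of a word-generating scheme, an NFA $A$ over
$T$, and an owner, Player~$\Diamond$ or Player~$\Box$, for each non-terminal.
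\end{definition}

The \emph{positions} are the closed ground terms. At a position $w(F\ \vec u)$,
the owner of $F$ selects a rule $F\ \vec x\to e$ and moves to $w(e\sub)$. Every
other position has the form $w(\$)$ and ends the play. Player~$\Diamond$ wins
the infinite plays and those that end with $w\in L(A)$. We say that she
\emph{wins a position} if she has a winning strategy from it. Looking at the
first move gives the following.
\begin{itemize}
\item[(W1)] $\Diamond$ wins $w(\$)$ iff $w\in L(A)$.
\item[(W2)] If $F$ belongs to $\Diamond$ (resp.\ $\Box$), then $\Diamond$ wins
$w(F\ \vec u)$ iff she wins $w(e\sub)$ for some (resp.\ every) rule
$F\ \vec x\to e$.
\end{itemize}

\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\textbf{Solving a Higher-Order Game} ($\HOG$)}\\
Input: & A higher-order game, including the kinds of its symbols.\\
Task: & Decide whether $\Diamond$ wins $S$, and compute a winning strategy if
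she does.
\end{tabular}}
\end{center}

Section~\ref{sec:upper} gives the algorithm and Section~\ref{sec:lower} the
matching lower bound. Complete proofs are in the two appendices.

\section{A Finite Domain for Higher-Order Games}\label{sec:upper}

\paragraph{The Ground Domain.}
Let $\D(o)$ be the finite lattice of positive Boolean formulas over $Q$,
including $\nt{true}$ and $\nt{false}$, taken up to equivalence and ordered by
implication. Write $w\models\varphi$ if $\varphi$ holds when the true atoms are
the states reachable from $q_0$ on $w$. Let $\sem{\$}=\bigvee Q_f$. For
$a\in T$, let $\sem a$ be the monotone map that replaces each atom $q$ by
$\bigvee\{q'\mid q'\xrightarrow{a}q\}$. Then, for all $w\in T^*$:
\begin{itemize}
\item[(D1)] $w\models\nt{true}$, and $w$ satisfies a disjunction (resp.\
conjunction) iff it satisfies some (resp.\ every) member.
\item[(D2)] $w\models\sem{\$}$ iff $w\in L(A)$.
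\item[(D3)] $w\models\sem a\ \varphi$ iff $wa\models\varphi$.
\end{itemize}
For (D3), note that $q$ is reachable on $wa$ iff one of its $a$-predecessors is
reachable on $w$.

\paragraph{Semantics.}
Let $\D(\kappa\to\kappa')$ consist of the monotone maps from $\D(\kappa)$ to
$\D(\kappa')$, ordered pointwise. Each domain is finite and has a greatest
element $\top$. A \emph{valuation} $\nu$ maps non-terminals and variables to
elements of the domains of their kinds. The value $\sem e\nu$ of a term is
obtained by interpreting terminals as above, other symbols by $\nu$, and
application as application. It is monotone in $\nu$, because application is
monotone in both arguments. We thus have a monotone operator on valuations of
the non-terminals,
\[
  \rhs(\nu)(F)\ \vec d\;=\;
  \mathit{op}_F\,\bigl\{\,\sem e\,\nu[\vec x\mapsto\vec d\,]\;\bigm|\;
  F\ \vec x\to e\text{ is a rule}\,\bigr\},
\]
where $\mathit{op}_F$ is $\bigvee$ if $\Diamond$ owns $F$ and $\bigwedge$
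otherwise. The sequence $\sigma_0=\top$, $\sigma_{i+1}=\rhs(\sigma_i)$ descends.
By finiteness it becomes constant, at the greatest fixed point $\sigma$.

\paragraph{Correctness and Winning Strategies.}
Call a position $t$ \emph{good} if $\varepsilon\models\sem t\sigma$, that is, if
the assignment $\{q_0\}$ satisfies $\sem t\sigma$.

\begin{theorem}\label{thm:region}
Player~$\Diamond$ wins exactly the good positions. From such a position, she
wins by always choosing the first rule that leads to a good position.
\end{theorem}

One direction holds because $\sigma$ is a fixed point, so that $\Diamond$ can
keep the play good. For the other, we show that no $\sigma_i$ excludes a
position that she wins.

\begin{remark}
The proof works for every finite lattice with monotone maps $\sem a$ and a
relation $\models$ satisfying (D1)--(D3). It therefore also establishes the
correctness of both finite models of~\cite{HMM17}, since on finite domains
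continuity is monotonicity. Let $\mathit{acc}(v)$ be the set of states from
which $v$ is accepted. Their optimized domain is the sublattice of $\D(o)$
generated by $\nt{true}$ and the formulas $\bigvee\mathit{acc}(v)$. It inherits
(D1)--(D3), as $\sem{\$}=\bigvee\mathit{acc}(\varepsilon)$ and $\sem a$ maps
$\bigvee\mathit{acc}(v)$ to $\bigvee\mathit{acc}(av)$. Their abstract domain has
the sets $\mathit{acc}(v)$ themselves as atoms. There, put
$w\models\mathit{acc}(v)$ iff $wv\in L(A)$.
\end{remark}

\paragraph{Complexity.}
We store $\sigma_i$ as a table of bits. Until the fixed point is reached, each
round of the iteration clears a bit and sets none.

\begin{proposition}\label{prop:upper}
For schemes of order $k$, the valuation $\sigma$ is computable in
$(k+1)$-fold exponential time.
\end{proposition}

By Theorem~\ref{thm:region}, the table of $\sigma$ determines the winner. It
also represents a winning strategy effectively, since $\sem t\sigma$ is obtained
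from it by one application per subterm of $t$.

\section{Counters for Higher-Order Games}\label{sec:lower}

Fix $k\geq1$ and a language in $(k+1)\EXP$. We turn an input $z$ into a game of
order $k$ that $\Diamond$ wins iff $z$ is in the language.

\paragraph{The Computation Table.}
Take a deterministic one-tape machine for the language that never moves left of
cell $0$, and that ends by idling there forever with its verdict. For some
$n\geq1$ given by a polynomial in $|z|$, it needs fewer than $\exp_{k+1}(n)$
steps and cells, input included. Put
\[
  B_0=\operatorname{lcm}(1,\dots,2n+1),\qquad B_{j+1}=2^{B_j},\qquad B=B_k .
\]
We have $B_0\geq4^n$, by an argument of Nair~\cite{N82}. The integral
$I=\int_0^1x^n(1-x)^n\,dx$ satisfies $0<I\leq4^{-n}$. It is also an integer
combination of $\frac1{n+1},\dots,\frac1{2n+1}$, so $B_0I$ is a positive
integer. In particular, $B\geq\exp_{k+1}(n)$, and we may run the machine on a
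circular tape of $B$ cells.

As usual, we record the state in the scanned cell. Number the possible cell
contents as $C=\{0,\dots,s\}$, with $0$ the blank and $1$ the accepting verdict.
The next content of a cell is a fixed function $\delta:C^3\to C$ of its left
neighbor, itself, and its right neighbor. The initial contents are
$z_0,z_1,\dots$, where $z_i=0$ for $i\geq\ell=|z|+1$. Let $\gamma_v(i)$ be the
content of cell $i-v$ at time $v$, with cells numbered modulo $B$. The offset
ensures that we only ever have to count down: for $0\leq i<B$ and $v>0$,
\begin{equation}\label{eq:table}
  \gamma_0(i)=z_i,\qquad
  \gamma_v(i)=\delta\bigl(\gamma_{v-1}(i-2),\,\gamma_{v-1}(i-1),\,
  \gamma_{v-1}(i)\bigr).
\end{equation}
The machine accepts iff $\gamma_{B-1}(B-1)=1$.

\paragraph{The Automaton.}
Let $\Sigma=\{\mathtt{dec},\mathtt{max}\}\cup\{{!c}\mid c\in C\}$. A word
$w\in\Sigma^*$, read from left to right, sets two registers $\claim(w)\in C$ and
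$\addr(w)\in\{0,\dots,B_0-1\}$, both initially $0$. The letter ${!c}$ sets the
claim to $c$, the letter $\mathtt{dec}$ decrements the address modulo $B_0$, and
$\mathtt{max}$ sets the address to $B_0-1$.

A \emph{test} is one of the following functions from addresses to $C$: a
constant $c\in C$, or, for $2\leq m\leq2n+1$, the function $f_m$ that is $0$ on
multiples of $m$ and $1$ elsewhere. The alphabet $T$ consists of $\Sigma$ and a
letter ${?f}$ for each test $f$. The winning condition is
\[
  L(A)=\bigl\{\,w\,{?f}\;\bigm|\;w\in\Sigma^*,\ f\text{ a test},\
  \claim(w)=f(\addr(w))\,\bigr\}.
\]
Each test depends only on the address modulo some $m\leq2n+1$. The NFA guesses
$m$ with its first transition. It tracks the claim and the address modulo $m$,
which is possible because $m$ divides $B_0$. It accepts on a final test that has
modulus $m$ and returns the claim. This takes $O(n^2)$ states.

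\paragraph{Values.}
We read a closed ground term as a vector with one entry per address. Entries may
be undefined.

\begin{definition}
For a closed term $t:o$, an address $i$, and $c\in C$, write $t[i]\Downarrow c$
if, for all $w\in\Sigma^*$ with $\addr(w)=i$,
\[
  \Diamond\text{ wins }w(t)\quad\text{iff}\quad\claim(w)=c .
\]
Write $t\Downarrow c$ if $t[i]\Downarrow c$ for every address $i$.
\end{definition}

Only two non-terminals offer a choice. In $\nt{Case}$, Player~$\Diamond$
announces the value of $x$. In $\nt{Both}$, Player~$\Box$ either challenges the
announcement or continues with the corresponding branch:
\[
  \nt{Case}\ x\ y_0\cdots y_s\to\nt{Both}\ ({!c}\ x)\ y_c\quad(c\in C),
  \qquad \nt{Both}\ x\ y\to x,\qquad\nt{Both}\ x\ y\to y .
\]
All other non-terminals have one rule and belong to $\Diamond$. We first add a
conditional, a non-terminal $\widehat c$ for each $c\in C$, and a non-terminal
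$\widehat g$ for each $g:C^m\to C$ with $1\leq m\leq3$. Here all variables are
ground, and $g_c$ is $g$ with its first argument fixed to $c$ (an element of $C$
if $m=1$).
\begin{align*}
  \nt{If}\ x\ y\ y'&\to\nt{Case}\ x\ y'\ y\cdots y\\
  \widehat c&\to{?c}\ \$\\
  \widehat g\ x_1\cdots x_m&\to\nt{Case}\ x_1\
  (\widehat{g_0}\ x_2\cdots x_m)\cdots(\widehat{g_s}\ x_2\cdots x_m)
\end{align*}

\begin{lemma}\label{lem:values}
The following hold for all closed terms of suitable kinds and all addresses $i$.
\begin{itemize}
\item[(a)] If $F\ \vec x\to e$ is the only rule for $F$ and
$(e\sub)[i]\Downarrow c$, then $(F\ \vec u)[i]\Downarrow c$.
\item[(b)] $({?f}\ \$)[i]\Downarrow f(i)$. If $i>0$ and $t[i-1]\Downarrow c$,
then $(\mathtt{dec}\ t)[i]\Downarrow c$. If $t[B_0-1]\Downarrow c$, then
$\mathtt{max}\ t\Downarrow c$.
\item[(c)] If $t[i]\Downarrow b$ with $b\in\{0,1\}$ and $u_b[i]\Downarrow c$,
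then $(\nt{If}\ t\ u_1\ u_0)[i]\Downarrow c$.
\item[(d)] $\widehat c\Downarrow c$. If $t_h[i]\Downarrow c_h$ for
$1\leq h\leq m$, then
$(\widehat g\ t_1\cdots t_m)[i]\Downarrow g(c_1,\dots,c_m)$.
\end{itemize}
\end{lemma}

Part (c) assumes nothing about the branch that is not taken. This is what lets
us verify recursive rules by ordinary induction.

Besides $\delta$, we use the function $\mathit{or}$, which returns the larger of
two values, and the function $\mathit{eq}$, which returns $1$ on equal values
and $0$ otherwise. Let $P$ be the term that combines
${?f_2}\ \$,\dots,{?f_{2n+1}}\ \$$ by $\widehat{\mathit{or}}$. The only address
divisible by all the moduli is $0$, so (b) and (d) give
\begin{equation}\label{eq:P}
  P[i]\Downarrow\min(i,1).
\end{equation}

\paragraph{Counters.}
Let $\tau_0=o$ and $\tau_{j+1}=\tau_j\to o$. A term of kind $\tau_j$ will be a
vector with $B_j$ entries, and so can hold a number below $B_{j+1}$.

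\begin{definition}
We define two notions by induction on $j$. A closed term $u:\tau_j$
\emph{represents} the number $v=\sum_{i<B_j}b_i2^i$, where $b_i\in\{0,1\}$, if
$u[i]\Downarrow b_i$ for all $i<B_j$. For a closed term $t:\tau_{j+1}$ and
$v<B_{j+1}$, write $t[v]\Downarrow c$ if $t\ u\Downarrow c$ for every $u:\tau_j$
that represents $v$.
\end{definition}

For each $j<k$, we add four rules. The variable $x$ has kind $\tau_j$. The
variable $y$ has kind $\tau_{j-1}$ and is omitted everywhere if $j=0$.
\begin{align*}
  \nt{Max}_j\ y&\to\widehat1\\
  \nt{Any}_j\ x\ y&\to\widehat{\mathit{or}}\ (x\ y)\
    (\nt{Shift}_j\ (\nt{Any}_j\ x)\ y)\\
  \nt{Dec}_j\ x\ y&\to\widehat{\mathit{eq}}\ (x\ y)\
    (\nt{Shift}_j\ (\nt{Any}_j\ x)\ y)\\
  \nt{Pos}_j\ x&\to\nt{Last}_j\ (\nt{Any}_j\ x)
\end{align*}
Entry $i$ of $\nt{Any}_j\ x$ tells whether one of the bits $0,\dots,i$ of $x$ is
set. The rules rely on two operations that shift a vector and read its last
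entry. For $j=0$ these use the address register, and for $0<j<k$ they use the
counter one level below:
\begin{align*}
  \nt{Shift}_0\ x&\to\nt{If}\ P\ (\mathtt{dec}\ x)\ \widehat0
  &\nt{Last}_0\ x&\to\mathtt{max}\ x\\
  \nt{Shift}_j\ x\ y&\to\nt{If}\ (\nt{Pos}_{j-1}\ y)\
    (x\ (\nt{Dec}_{j-1}\ y))\ \widehat0
  &\nt{Last}_j\ x&\to x\ \nt{Max}_{j-1}
\end{align*}

\begin{lemma}\label{lem:counters}
Let $j<k$ and let $t:\tau_j$ be closed.
\begin{itemize}
\item[(a)] $(\nt{Shift}_j\ t)[0]\Downarrow0$. If $0<i<B_j$ and
$t[i-1]\Downarrow c$, then $(\nt{Shift}_j\ t)[i]\Downarrow c$. If
$t[B_j-1]\Downarrow c$, then $\nt{Last}_j\ t\Downarrow c$.
\item[(b)] $\nt{Max}_j$ represents $B_{j+1}-1$. If $t$ represents $v$, then
$\nt{Dec}_j\ t$ represents $(v-1)\bmod B_{j+1}$, and
$\nt{Pos}_j\ t\Downarrow\min(v,1)$.
\end{itemize}
\end{lemma}

\paragraph{Simulation.}
The counters of kind $\tau_{k-1}$ range over $0,\dots,B-1$. We drop their
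subscript and transcribe~\eqref{eq:table}, with $x,y:\tau_{k-1}$ and
$0\leq h<\ell$:
\begin{align*}
  \nt{Init}_h\ y&\to\nt{If}\ (\nt{Pos}\ y)\
    (\nt{Init}_{h+1}\ (\nt{Dec}\ y))\ \widehat{z_h}\\
  \nt{Init}_\ell\ y&\to\widehat0\\
  \nt{Cell}\ x\ y&\to\nt{If}\ (\nt{Pos}\ x)\
    (\nt{Step}\ (\nt{Dec}\ x)\ y)\ (\nt{Init}_0\ y)\\
  \nt{Step}\ x\ y&\to\widehat\delta\
    (\nt{Cell}\ x\ (\nt{Dec}\ (\nt{Dec}\ y)))\
    (\nt{Cell}\ x\ (\nt{Dec}\ y))\ (\nt{Cell}\ x\ y)\\
  S&\to{!1}\ (\nt{Cell}\ \nt{Max}\ \nt{Max})
\end{align*}
This completes the game. Its first move claims that
$\gamma_{B-1}(B-1)$ is the accepting verdict.

\begin{proposition}\label{prop:lower}
The game has order $k$ and is computable from $z$ in polynomial time.
Player~$\Diamond$ wins $S$ iff the machine accepts $z$.
\end{proposition}

Theorem~\ref{thm:region} and Propositions~\ref{prop:upper} and~\ref{prop:lower}
now give the main result of~\cite{HMM17}.

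\begin{corollary}
For every $k\geq1$, deciding $\HOG$ for schemes of order $k$ is
$(k+1)\EXP$-complete. If Player~$\Diamond$ wins, an effective representation of
a winning strategy can be computed within the same time bound.
\end{corollary}

\appendix

\section{Proofs for Section~\ref{sec:upper}}

\subsection{Proof of Theorem~\ref{thm:region}}

\begin{proof}
\textbf{Good positions are winning.}
By (D3), the position $w(t)$ is good iff $w\models\sem t\sigma$. Since
$\sigma=\rhs(\sigma)$ and terms are evaluated compositionally,
\[
  \sem{F\ \vec u}\sigma=\mathit{op}_F\,\bigl\{\,\sem{e\sub}\sigma\;\bigm|\;
  F\ \vec x\to e\text{ is a rule}\,\bigr\}.
\]
By (D1), a good position of $\Diamond$ therefore has a good successor, and a
good position of $\Box$ has only good successors. So the stated strategy keeps
the play good. If the play ends in $w(\$)$, then $w\in L(A)$ by (D2). If it does
not end, $\Diamond$ wins as well.

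\medskip\noindent\textbf{Winning positions are good.}
Define a relation between closed terms $t:\kappa$ and elements $d\in\D(\kappa)$
by induction on $\kappa$:
\begin{itemize}
\item at kind $o$, let $t\prec d$ if $w\models d$ for all $w$ such that
$\Diamond$ wins $w(t)$;
\item at a function kind, let $t\prec d$ if $t\ u\prec d\ d'$ whenever
$u\prec d'$.
\end{itemize}
We have $\$\prec\sem{\$}$ by (W1) and (D2). We also have $a\prec\sem a$. Indeed,
if $u\prec d$ and $\Diamond$ wins $w(a\ u)=wa(u)$, then $wa\models d$, and so
$w\models\sem a\ d$ by (D3). As application preserves $\prec$, induction on the
term $e$ gives
\begin{equation}\label{eq:fund}
  \text{if $F\prec\nu(F)$ for all $F$ and $\vec u\prec\vec d$, then }
  e\sub\prec\sem e\,\nu[\vec x\mapsto\vec d\,].
\end{equation}

We show $F\prec\sigma_i(F)$ for all $F$ by induction on $i$. Let
$\vec u\prec\vec d$, and suppose that $\Diamond$ wins $w(F\ \vec u)$. We need
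$w\models\sigma_i(F)\ \vec d$. For $i=0$, this formula is $\nt{true}$. For
$i>0$, let $F$ belong to $\Diamond$ (resp.\ $\Box$). By (W2), $\Diamond$ wins
$w(e\sub)$ for some (resp.\ every) rule $F\ \vec x\to e$. For each such rule,
the induction hypothesis and~\eqref{eq:fund} give
$w\models\sem e\,\sigma_{i-1}[\vec x\mapsto\vec d\,]$. Now (D1) gives
$w\models\sigma_i(F)\ \vec d$.

Since $\sigma$ is one of the $\sigma_i$, we get $t\prec\sem t\sigma$
from~\eqref{eq:fund} for every position $t$. Taking $w=\varepsilon$ shows that
$t$ is good if $\Diamond$ wins it.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

\begin{proof}
Let $n$ be the size of the game. Call a quantity \emph{$j$-exponential} if it is
at most $\exp_j(p(n))$ for a polynomial $p$ that depends only on $k$. Consider a
kind $\kappa=\kappa_1\to\dots\to\kappa_m\to o$ occurring in the game, so that
$m\leq n$. We store an element of $\D(\kappa)$ as a table with one bit for each
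tuple of arguments and each truth assignment to $Q$. Its length is
\[
  b(\kappa)=2^{|Q|}\cdot\prod_{i=1}^m|\D(\kappa_i)|
  \leq2^{\,n+b(\kappa_1)+\dots+b(\kappa_m)} .
\]
By induction, $b(\kappa)$ is $(j+1)$-exponential if $\kappa$ has order $j$.

Let $k\geq1$. Argument kinds have order below $k$. We can therefore list their
domains, by increasing order, in $(k+1)$-exponential time: go through all tables
and keep the monotone ones. One round of the iteration evaluates each rule on
each tuple of arguments. This takes $(k+1)$-exponentially many lookups,
conjunctions, and disjunctions on tables of $(k+1)$-exponential length. As the
$\sigma_i$ descend, the number of rounds that change the valuation is at most
the number of bits in $\sigma_0$, which is $(k+1)$-exponential too.

For $k=0$, terminals of kind $o\to o$ are never passed as arguments. We then
apply $\sem a$ directly instead of tabulating it, and the same count applies.
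\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

\subsection{Proof of Lemma~\ref{lem:values}}

\begin{proof}
Part (a) is (W2). The first statement of (b) is (W1) with the definition of
$L(A)$. The other two hold because $w(a\ t)=wa(t)$, and because $\mathtt{dec}$
and $\mathtt{max}$ keep the claim and change the address $i$ to $i-1$ and to
$B_0-1$, respectively.

Next we show:
\begin{equation}\label{eq:case}
  \text{if $t[i]\Downarrow b$ and $u_b[i]\Downarrow c$, then }
  (\nt{Case}\ t\ u_0\cdots u_s)[i]\Downarrow c .
\end{equation}
Let $w\in\Sigma^*$ have address $i$. By (W2), applied twice, $\Diamond$ wins
$w(\nt{Case}\ t\ u_0\cdots u_s)$ iff there is a $b'\in C$ such that she wins
both $w({!b'}\ t)$ and $w(u_{b'})$. The word $w\,{!b'}$ has address $i$ and
claim $b'$, so she wins the first of these iff $b'=b$. The condition thus says
that she wins $w(u_b)$, which holds iff $\claim(w)=c$.

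Part (c) follows from (a) and~\eqref{eq:case}. In (d), we get
$\widehat c\Downarrow c$ from (a) and (b). The statement on $\widehat g$ follows
from (a) and~\eqref{eq:case} by induction on $m$.
\end{proof}

From here on, we unfold single rules by Lemma~\ref{lem:values}(a) without
comment.

\subsection{Proof of Lemma~\ref{lem:counters}}

\begin{proof}
Part (a) for $j=0$ follows from~\eqref{eq:P} and
Lemma~\ref{lem:values}(b)--(d). Two implications complete the induction.

\medskip\noindent\textbf{From (a) for $j$ to (b) for $j$.}
For all $i<B_j$ we have $\nt{Max}_j[i]\Downarrow1$, and
\begin{equation}\label{eq:entry}
\begin{gathered}
  \text{if }t[i]\Downarrow b\text{ and }
  (\nt{Shift}_j\ (\nt{Any}_j\ t))[i]\Downarrow b',\\
  \text{then }(\nt{Any}_j\ t)[i]\Downarrow\mathit{or}(b,b')\text{ and }
  (\nt{Dec}_j\ t)[i]\Downarrow\mathit{eq}(b,b').
\end{gathered}
\end{equation}
For $j=0$, this is Lemma~\ref{lem:values}(d) at address $i$. For $j>0$,
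substitute for $y$ any term that represents $i$, and use
Lemma~\ref{lem:values}(d) at every address. In particular, $\nt{Max}_j$
represents $B_{j+1}-1$.

Let $t$ represent $v=\sum_ib_i2^i$. Put $p_0=0$ and
$p_{i+1}=\mathit{or}(b_i,p_i)$, so that $p_i=1$ iff some bit below position $i$
is set. By induction on $i<B_j$,
\[
  (\nt{Shift}_j\ (\nt{Any}_j\ t))[i]\Downarrow p_i
  \qquad\text{and}\qquad(\nt{Any}_j\ t)[i]\Downarrow p_{i+1}.
\]
The left statement follows from (a), using the right one for $i-1$ if $i>0$. The
right statement follows from the left one by~\eqref{eq:entry}.

By~\eqref{eq:entry} again,
$(\nt{Dec}_j\ t)[i]\Downarrow\mathit{eq}(b_i,p_i)$. So a bit is kept if some
lower bit is set, and flipped otherwise. This is subtraction of $1$ modulo
$2^{B_j}$. Finally, the last entry of $\nt{Any}_j\ t$ is $p_{B_j}=\min(v,1)$,
so (a) gives $\nt{Pos}_j\ t\Downarrow\min(v,1)$.

\medskip\noindent\textbf{From (b) for $j-1$ to (a) for $j$.}
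Let $u:\tau_{j-1}$ represent $i<B_j$. If $i=0$, then
$\nt{Pos}_{j-1}\ u\Downarrow0$, and so $\nt{Shift}_j\ t\ u\Downarrow0$ by
Lemma~\ref{lem:values}(c). If $i>0$, then $\nt{Pos}_{j-1}\ u\Downarrow1$ and
$\nt{Dec}_{j-1}\ u$ represents $i-1$. Hence $t[i-1]\Downarrow c$ gives
$t\ (\nt{Dec}_{j-1}\ u)\Downarrow c$, and so $\nt{Shift}_j\ t\ u\Downarrow c$.
The statement on $\nt{Last}_j$ holds because $\nt{Max}_{j-1}$ represents
$B_j-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

\begin{proof}
Every variable has kind $\tau_j$ for some $j<k$, and $\nt{Cell}$ has order $k$.
So the scheme has order $k$. The machine and $k$ are fixed. Hence the scheme
consists of the $\ell+1$ rules for $\nt{Init}$ and a constant number of other
rules. Each has constant length, apart from one occurrence of $P$, which has
length $O(n)$. The NFA has $O(n^2)$ states and $O(n)$ letters. All of this can
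be written down in polynomial time.

Let $u:\tau_{k-1}$ represent $i$. Then $\nt{Init}_h\ u\Downarrow z_{h+i}$, by
downward induction on $h$ for all $u$ and $i$ at once. For $h=\ell$, the value
is $0=z_{\ell+i}$. For $h<\ell$, we use Lemmas~\ref{lem:values}(c)
and~\ref{lem:counters}(b). If $i=0$, the conditional selects $\widehat{z_h}$. If
$i>0$, it selects $\nt{Init}_{h+1}\ (\nt{Dec}\ u)$, whose value is
$z_{(h+1)+(i-1)}$.

Next we show by induction on $v$ that
\[
  \nt{Cell}\ t\ u\Downarrow\gamma_v(i)
  \quad\text{whenever $t$ represents $v$ and $u$ represents $i$.}
\]
For $v=0$, the conditional selects $\nt{Init}_0\ u$, whose value is
$z_i=\gamma_0(i)$. For $v>0$, it selects $\nt{Step}\ (\nt{Dec}\ t)\ u$. By
Lemma~\ref{lem:counters}(b), $\nt{Dec}\ t$ represents $v-1$, while
$\nt{Dec}\ (\nt{Dec}\ u)$ and $\nt{Dec}\ u$ represent $i-2$ and $i-1$ modulo
$B$. By the induction hypothesis, the arguments of $\widehat\delta$ have the
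values $\gamma_{v-1}(i-2)$, $\gamma_{v-1}(i-1)$, and $\gamma_{v-1}(i)$.
Lemma~\ref{lem:values}(d) and~\eqref{eq:table} give the value $\gamma_v(i)$.

In particular, $\nt{Cell}\ \nt{Max}\ \nt{Max}\Downarrow\gamma_{B-1}(B-1)$. The
only move from $S$ puts this term behind the word ${!1}$, whose claim is $1$. So
$\Diamond$ wins $S$ iff $\gamma_{B-1}(B-1)=1$, that is, iff the machine accepts
$z$.
\end{proof}

\end{document}
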